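\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tin}{\theta_{\mathrm{in}}}
\newcommand{\mv}{\rightsquigarrow}
\DeclareMathOperator{\dv}{div}

\title[A short proof of non-uniqueness for advection--diffusion]{A short proof of non-uniqueness of parabolic solutions for the advection--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
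Moerschell and Sorella proved that, for each $p<2$, a divergence-free velocity field in $L^\infty_tL^p_x$, or in $L^p_tL^\infty_x$, can give rise to two solutions of the advection--diffusion equation on $\T^2$ which have the same initial datum, lie in $L^\infty_{t,x}\cap L^2_tH^1_x$ and obey the local energy inequality. We prove both theorems by one short deterministic argument, which applies to every non-constant bounded datum. The velocity field is the fixed point of an affine contraction. It is built from an explicit flow that splits a Lipschitz bump into two smaller copies of itself, and the effect of diffusion is controlled by a single integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and let $\T^2=\R^2/\Z^2$. We are concerned with uniqueness for the problem
\begin{equation}\label{eq:ADE}\tag{ADV-DIFF}
\begin{cases}
\partial_t\theta+b\cdot\nabla\theta=\Delta\theta & \text{in }(0,T)\times\T^2,\\
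\theta(0,\cdot)=\tin\in L^\infty(\T^2),
\end{cases}
\end{equation}
in which the velocity field $b$ is divergence-free but may be unbounded. The class of solutions is the one used in \cite{MS24}.

\begin{df}[Parabolic solutions]\label{d:parabolic}
Let $b\in L^1((0,T)\times\T^2)$ be divergence-free. A function $\theta\in L^\infty_{t,x}\cap L^2_tH^1_x$ is a \emph{parabolic solution} of \eqref{eq:ADE} if
\begin{equation}\label{eq:weak}
\int_{\T^2}\tin\,\varphi(0,\cdot)+\int_0^T\!\!\int_{\T^2}\theta\,(\partial_t\varphi+b\cdot\nabla\varphi+\Delta\varphi)=0
\end{equation}
for all $\varphi\in C^\infty_c([0,T)\times\T^2)$, and if the local energy inequality
\begin{equation}\label{eq:LEI}
2\int_0^T\!\!\int_{\T^2}|\nabla\theta|^2\varphi\le\int_{\T^2}\tin^2\,\varphi(0,\cdot)+\int_0^T\!\!\int_{\T^2}\theta^2\,(\partial_t\varphi+b\cdot\nabla\varphi+\Delta\varphi)
\end{equation}
holds whenever, in addition, $\varphi\ge0$.
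\end{df}

Earlier work gives the following picture.
\begin{itemize}
\item When $b\in L^2_{t,x}$, there is only one bounded solution; see Bonicatto, Ciampa and Crippa \cite{BCC24}.
\item In dimension at least three, convex integration produces non-unique solutions for less integrable fields \cite{MSz18,MSa20}. These solutions are not shown to satisfy \eqref{eq:LEI}.
\item Moerschell and Sorella \cite{MS24} showed that, even for parabolic solutions, the exponent $2$ cannot be lowered either in space or in time.
\end{itemize}

The purpose of this paper is to give a simple proof of the two theorems of \cite{MS24}. There the initial datum is constructed together with the velocity field. Here it can be prescribed.

\begin{thm}\label{thm:space}
Let $1\le p<2$ and let $\tin\in L^\infty(\T^2)$ be non-constant. Then \eqref{eq:ADE} has two distinct parabolic solutions for some divergence-free $b\in L^\infty((0,T);L^p(\T^2))$.
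\end{thm}

\begin{thm}\label{thm:time}
Let $1\le p<2$ and let $\tin\in L^\infty(\T^2)$ be non-constant. Then \eqref{eq:ADE} has two distinct parabolic solutions for some divergence-free $b\in L^p((0,T);L^\infty(\T^2))$.
\end{thm}

\begin{remark}
Constant data have to be excluded: testing \eqref{eq:weak} and \eqref{eq:LEI} with functions of $t$ alone shows that their only parabolic solution is the constant one. Examples on $\T^d$, $d\ge3$, are obtained by adding dummy variables.
\end{remark}

The proofs in \cite{MS24} use two different constructions: a chain of intermittent loops for the first theorem and a chessboard mixer for the second. Both have super-exponentially separated scales. In both, the stochastic flow is compared with the Lagrangian flow scale by scale, backward and forward in time, and the two comparisons are then glued. The proof below uses one dyadic construction for both theorems, and involves neither flow maps nor probability.

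Several of its ingredients are borrowed. From \cite{MS24} we keep the overall plan, which is to approximate one fast velocity field in two ways and to pass to the limit by compactness. Refining a pattern down to infinitely small scales goes back to Aizenman \cite{A78} and Depauw \cite{D03}. Swapping the pattern at a small scale before undoing the refinement is the mechanism of Colombo, Crippa and Sorella \cite{CCS23}; see also \cite{DLG22}. Bru\`e, Colombo and Kumar \cite{BCK24}, in their work on the advection equation with Sobolev fields, define a velocity field by a fixed point relation containing rescaled copies of itself, and move different cubes at different times. We use both devices. Alberti, Crippa and Mazzucato \cite{ACM19} base a self-similar mixer on a flow that pinches a disc into two discs, and Lemma~\ref{lem:split} is a counterpart of that flow for a Lipschitz scalar. Comparing advection with advection--diffusion by an energy argument is standard; see for instance \cite{CKRZ08}.

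The closest recent work is by Cheskidov and Liu \cite{CL26}. Among other results, they compress in time a mixer from \cite{ACM19}, so that diffusion becomes a perturbation. They obtain a non-zero solution in $L^\infty_{t,x}\cap L^2_tH^1_x$ with zero datum, for a field in $\bigcap_{p<2}L^p_tL^\infty_x$. Its energy jumps up at $t=0$, so it violates \eqref{eq:LEI} and does not yield the theorems above.

\subsection{Heuristics and idea of the proofs}

We work almost entirely with the advection equation
\begin{equation}\label{eq:TE}\tag{TE}
\partial_t\rho+u\cdot\nabla\rho=0.
\end{equation}
Let $g$ consist of one positive and one negative bump in the unit square. Split $g$ into four half-size copies of itself, act on each copy by a rescaled version of some field $u$, and undo the splitting, as in Figure~\ref{fig:scheme}. Call the resulting field $\Phi(u)$. If $u$ carries $g$ to $g$, so does $\Phi(u)$. If $u$ carries $g$ to $-g$, so does $\Phi(u)$. When $\Phi$ is a contraction, its fixed point is therefore a limit of fields of both kinds.

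\begin{figure}[htbp]
\centering
\newcommand{\bump}[2]{\filldraw[fill=#2] (#1-0.16,0.5)--(#1,0.66)--(#1+0.16,0.5)--(#1,0.34)--cycle;}
\newcommand{\pair}[2]{\draw (0,0) rectangle (1,1);\bump{0.28}{#1}\bump{0.72}{#2}}
\newcommand{\pairs}[2]{\foreach \i in {0,0.5}{\foreach \j in {0,0.5}{\begin{scope}[shift={(\i,\j)},scale=0.5]\pair{#1}{#2}\end{scope}}}}
\begin{tikzpicture}[scale=2]
\pair{black}{white}
\begin{scope}[shift={(1.8,0)}]\pairs{black}{white}\end{scope}
\begin{scope}[shift={(3.6,0)}]\pairs{white}{black}\end{scope}
\begin{scope}[shift={(5.4,0)}]\pair{white}{black}\end{scope}
\draw[->] (1.1,0.5)--(1.7,0.5) node[midway,above]{\small split};
\draw[->] (2.9,0.5)--(3.5,0.5) node[midway,above]{\small apply $u$};
\draw[->] (4.7,0.5)--(5.3,0.5) node[midway,above]{\small merge};
\end{tikzpicture}
\caption{The action of $\Phi(u)$ when $u$ exchanges the two bumps of $g$.}
\label{fig:scheme}
\end{figure}

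Suppose that each copy of $u$ runs for a time $\lambda$. At depth $n$ there are then $4^n$ squares of side $2^{-n}$, each active for a time $\lambda^n$, with speed of order $(2\lambda)^{-n}$. Taking $\lambda<1/4$ has two effects. First, $\lambda^n$ is much shorter than the diffusive time $4^{-n}$, and this keeps the transported scalars bounded in $L^2_tH^1_x$. Second, there is enough time to visit the squares \emph{one after another}. If we do so, depth $n$ contributes $(2\lambda)^{-n}4^{-n/p}$ to the $L^\infty_tL^p_x$ norm of the field. If we treat the squares \emph{simultaneously}, it contributes $(2\lambda)^{-n}\lambda^{n/p}$ to the $L^p_tL^\infty_x$ norm. For $p<2$ and $\lambda$ close to $1/4$, both quantities decay geometrically. A final compression of time makes the $L^2_tH^1_x$ norms of the scalars small, and then diffusion cannot erase the difference between $g$ and $-g$.

\section{Preliminaries}\label{sec:prelim}

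We write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $|x|_1=|x_1|+|x_2|$, $e_1=(1,0)$ and $s_+=\max\{s,0\}$. We set $Q=(0,1)^2$ and let $c_1,\dots,c_4$ be the points of $\{0,\frac12\}^2$, so that the squares $c_i+\frac12Q\subset Q$ are disjoint. Functions on $Q$ are identified with functions on $\T^2$.

Only two classical results are used.
\begin{itemize}
\item \emph{Bounded velocity fields} (see \cite[Chapter III]{LSU68}). If $b$ is bounded and divergence-free, then \eqref{eq:ADE} has a unique solution $\theta\in C_tL^2_x\cap L^2_tH^1_x$ with $\partial_t\theta\in L^2_tH^{-1}_x$. The maximum principle and the energy balance give
\begin{equation}\label{eq:apriori}
\|\theta\|_{L^\infty_{t,x}}\le\|\tin\|_{L^\infty},\qquad\|\nabla\theta\|_{L^2_{t,x}}\le\|\tin\|_{L^2},
\end{equation}
and testing the equation with $\theta\varphi$ gives \eqref{eq:LEI} with equality.
\item \emph{The Aubin--Lions--Simon lemma} \cite[Corollary 4]{S87}. If $(\theta_n)_n$ is bounded in $L^2((0,T);H^1(\T^2))$ and $(\partial_t\theta_n)_n$ is bounded in $L^1((0,T);H^{-3}(\T^2))$, then $(\theta_n)_n$ is relatively compact in $L^2_{t,x}$.
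\end{itemize}

The construction is phrased in terms of the following notion.

\begin{df}[Moves]
A \emph{move} from $f_0$ to $f_1$ is a pair $(u,\rho)$ defined on $[0,1]\times\R^2$, vanishing for $x$ outside a compact subset of $Q$, and such that
\begin{itemize}
\item $u$ is a bounded divergence-free vector field and $\rho$ is a Lipschitz function of $(t,x)$;
\item \eqref{eq:TE} holds almost everywhere, $\rho(0,\cdot)=f_0$ and $\rho(1,\cdot)=f_1$.
\end{itemize}
We write $f_0\mv f_1$ if such a move exists, and we set $E(\rho)=\int_0^1\!\int_Q|\nabla\rho|^2\,dx\,dt$.
\end{df}

The relation $\mv$ is transitive, since two moves can be run in succession at double speed. Outside the time interval $[0,1]$ we always extend velocity fields by zero, and we set $\rho=f_0$ for $t<0$ and $\rho=f_1$ for $t>1$. A move then solves \eqref{eq:TE} for all times.

\section{The velocity fields in $L^\infty_tL^p_x$ and $L^p_tL^\infty_x$}

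From now on, $p\in[1,2)$ and the non-constant datum $\tin$ are fixed.

\subsection{Building block}

For $a>0$ consider the bump
\[
\beta_a(x)=\Big(1-\frac{|x|_1^2}{a}\Big)_+ .
\]
It vanishes for $|x|\ge\sqrt a$ and satisfies $\beta_a(2x)=\beta_{a/4}(x)$. A bounded incompressible field can split it in two while keeping it Lipschitz.

\begin{lem}[Splitting a bump]\label{lem:split}
For every $a>0$ there are Lipschitz functions $H,\rho:[0,\infty)\times\R^2\to\R$ such that \eqref{eq:TE} holds a.e.\ with $u=\nabla^\perp H$, $\rho(t,x)=0$ for $|x|\ge t+\sqrt a$, and
\[
\rho(0,x)=\beta_a(x),\qquad\rho(t,x)=\beta_{a/2}(x-te_1)+\beta_{a/2}(x+te_1)\quad\text{for }t\ge\sqrt a .
\]
\end{lem}

In the proof, $r$ is the $|\cdot|_1$-distance from $x$ to $\{\pm te_1\}$. The transported quantity $A$ is half the area of the union of the two $|\cdot|_1$-balls with centres $\pm te_1$ and radius $r$.

\begin{proof}
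For $t,x_1,x_2\ge0$ define
\begin{gather*}
r=|x_1-t|+x_2,\qquad m=(r-t)_+,\qquad k=\frac{m}{r+t},\\
A=2r^2-m^2,\qquad H=m-kx_1-x_2,
\end{gather*}
with $k=0$ at $(t,x)=0$. Since $0\le k\le1$, $|\nabla_{t,x}k|\le C/(r+t)$ and $x_1\le r+t$, the function $H$ is Lipschitz.

Let $D=\partial_t+\nabla^\perp H\cdot\nabla$. Because $m$ and $k$ depend on $x$ only through $r$, the vector $\nabla^\perp H$ equals $(1,-k)$ plus a multiple of $\nabla^\perp r$. Hence, almost everywhere,
\[
Dr=\partial_tr+\partial_1r-k\,\partial_2r=-k .
\]
Where $r<t$ we have $k=m=0$, so $DA=0$. Where $r>t$ we have $m=r-t$, so
\[
DA=-4rk+2(r-t)(k+1)=2(r-t)-2k(r+t)=0 .
\]

Next, $H$ vanishes on both axes. Indeed, if $x_1=0$ then $m=x_2$. If $x_2=0$, then either $x_1\le2t$ and $m=k=0$, or $x_1>2t$ and $x_1=r+t$. Thus the extension of $H$ that is odd in each of $x_1,x_2$ is Lipschitz. Extend $r$, $m$ and $A$ evenly in each of $x_1,x_2$, so that $r=\min_\pm|x\pm te_1|_1$. Then $DA$ is even in each of $x_1,x_2$, and so $DA=0$ a.e.\ in $(0,\infty)\times\R^2$.

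It follows that $\rho=(1-A/a)_+$ solves \eqref{eq:TE}. From $0\le m\le r$ we get $A\ge r^2$ and $|\nabla_{t,x}A|\le Cr$. Therefore $\rho$ is Lipschitz and vanishes where $r\ge\sqrt a$, in particular where $|x|\ge t+\sqrt a$. At $t=0$ we have $m=r=|x|_1$, so $\rho=\beta_a$. For $t\ge\sqrt a$, the set $\{r<\sqrt a\}$ consists of two disjoint $|\cdot|_1$-balls centred at $\pm te_1$. On them $m=0$ and $A=2r^2$, which gives the last formula.
\end{proof}

\begin{lem}[Building block]\label{lem:block}
There is a Lipschitz function $g$, compactly supported in $Q$, such that
\[
\int_Q\tin\,g>0,\qquad g\mv-g,\qquad g\mv G:=\sum_{i=1}^4g\big(2(\cdot-c_i)\big).
\]
\end{lem}

\begin{proof}
A \emph{configuration} $Z$ is a finite list of distinct points $z_j\in Q$ with signs $\sigma_j\in\{\pm1\}$. We put $F_a[Z]=\sum_j\sigma_j\beta_a(\cdot-z_j)$. For $\ell>0$, let $\chi_\ell\in C^\infty_c(B_{3\ell}(0))$ be equal to $1$ on $B_{2\ell}(0)$.

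\smallskip
\emph{Step 1. If $Z$ and $Z'$ have the same number of points of each sign, then $F_a[Z]\mv F_a[Z']$ for all small $a$.}

The set of $N$-tuples of distinct points of $Q$ is open in $\R^{2N}$. It is also connected: a square with finitely many points removed is path-connected, so one can shift the points one at a time, passing through a tuple that has no point in common with the two given ones. Hence there are smooth paths $z_j:[0,1]\to Q$ that never collide and lead from $Z$ to $Z'$, respecting the signs. Choose $\ell$ so that at each time the balls $B_{3\ell}(z_j(t))$ are disjoint and contained in $Q$. The field
\[
u(t,x)=\nabla^\perp\sum_j\chi_\ell(x-z_j(t))\;\dot z_j(t)\cdot x^\perp
\]
equals $\dot z_j(t)$ on $B_{2\ell}(z_j(t))$. For $\sqrt a<\ell$ it therefore transports $\sum_j\sigma_j\beta_a(x-z_j(t))$.

\smallskip
\emph{Step 2. For every $Z$ there is $Z'$, with twice as many points of each sign, such that $F_a[Z]\mv F_{a/2}[Z']$ for all small $a$.}

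Choose $\ell$ so that the balls $B_{3\ell}(z_j)$ are disjoint and contained in $Q$. Let $Z'$ consist of the points $z_j\pm\ell e_1$, both with sign $\sigma_j$. For $\sqrt a<\ell$ take $H$ and $\rho$ from Lemma~\ref{lem:split}. For $0\le t\le\ell$, the support of $\rho(t,\cdot)$ lies in $B_{2\ell}(0)$. On this time interval the field $\nabla^\perp\sum_j\chi_\ell(x-z_j)H(t,x-z_j)$ therefore transports $\sum_j\sigma_j\rho(t,x-z_j)$. Rescaling $[0,\ell]$ to $[0,1]$ gives the required move.

\smallskip
\emph{Step 3. Conclusion.} Since $\tin$ is non-constant, it has Lebesgue points $z^+,z^-\in Q$ with $\tin(z^+)>\tin(z^-)$. We take
\[
g=\beta_a(\cdot-z^+)-\beta_a(\cdot-z^-)
\]
with $a$ small. As $a\to0$, the ratio $\int\tin g\big/\int\beta_a$ tends to $\tin(z^+)-\tin(z^-)>0$. Step~1 gives $g\mv-g$. Two applications of Step~2 give $g\mv F_{a/4}[Z]$, where $Z$ has four points of each sign and does not depend on $a$. Finally $G=F_{a/4}[Z']$, where $Z'$ consists of the eight points $c_i+\frac12z^\pm$ with signs $\pm$. So $F_{a/4}[Z]\mv G$ by Step~1.
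\end{proof}

We fix this $g$, and a move $(v,\eta)$ from $g$ to $G$.

\subsection{The choice of the parameters}

Since $p<2$, we can pick $\lambda$ with $2^{-1-2/p}<\lambda<\frac14$. Then
\begin{equation}\label{eq:parameters}
\delta:=\frac{1-4\lambda}{2}>0,\qquad\kappa:=\frac{4^{-1/p}}{2\lambda}<1 .
\end{equation}
The two theorems differ only in the choice of a norm and of four starting times $s_1,\dots,s_4$:
\[
\begin{array}{l|c|c}
&\text{norm of }X&s_i\\ \hline
\text{Theorem \ref{thm:space}}&L^\infty_tL^p_x&\delta+(i-1)\lambda\\
\text{Theorem \ref{thm:time}}&L^p_tL^\infty_x&\delta
\end{array}
\]
Here $X$ is the Banach space of vector fields that vanish outside $[0,1]\times Q$ and have finite norm. In both cases $X$ embeds in $L^1_{t,x}$, and $[s_i,s_i+\lambda]\subset[\delta,1-\delta]$ for each $i$.

\subsection{The construction of the velocity field}

For a scalar or vector function $f$, let
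\[
S_if(t,x)=f\Big(\frac{t-s_i}{\lambda},\,2(x-c_i)\Big).
\]
Define $\Phi:X\to X$ by
\begin{equation}\label{eq:Phi}
\Phi(u)(t,x)=\frac1\delta\,v\Big(\frac t\delta,x\Big)+\frac1{2\lambda}\sum_{i=1}^4S_iu(t,x)-\frac1\delta\,v\Big(\frac{1-t}\delta,x\Big).
\end{equation}
The three terms are supported in the time intervals $[0,\delta]$, $[\delta,1-\delta]$ and $[1-\delta,1]$ respectively. They are the three arrows of Figure~\ref{fig:scheme}.

\begin{prop}\label{prop:main}
There are $u_\infty\in X$, $M<\infty$ and two sequences of moves, $(u_n^+,\rho_n^+)$ from $g$ to $g$ and $(u_n^-,\rho_n^-)$ from $g$ to $-g$, such that
\[
u_n^+\to u_\infty\ \text{ and }\ u_n^-\to u_\infty\ \text{ in }X,\qquad E(\rho_n^\pm)\le M\ \text{ for all }n .
\]
\end{prop}

\begin{proof}
\emph{Step 1. The map $\Phi$ is a contraction.} In the case of Theorem~\ref{thm:space}, the fields $S_iu$ are active at different times. In the case of Theorem~\ref{thm:time}, they are active at the same time, on disjoint squares. So we have, respectively,
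\[
\Big\|\sum_iS_iu\Big\|_{L^\infty_tL^p_x}=4^{-1/p}\|u\|_{L^\infty_tL^p_x},\qquad
\Big\|\sum_iS_iu\Big\|_{L^p_tL^\infty_x}=\lambda^{1/p}\|u\|_{L^p_tL^\infty_x}.
\]
As $\lambda<1/4$, in both cases $\|\Phi(u)-\Phi(u')\|_X\le\kappa\|u-u'\|_X$. By \eqref{eq:parameters}, $\Phi$ has a unique fixed point $u_\infty$, and $\Phi^n(u)\to u_\infty$ for every $u\in X$.

\smallskip
\emph{Step 2. The map $\Phi$ acts on moves.} Let $(u,\rho)$ be a move from $g$ to $\sigma g$, where $\sigma\in\{\pm1\}$. Set
\[
\tilde\rho(t,x)=
\begin{cases}
\eta(t/\delta,x),&0\le t\le\delta,\\
\sum_iS_i\rho(t,x),&\delta\le t\le1-\delta,\\
\sigma\,\eta((1-t)/\delta,x),&1-\delta\le t\le1.
\end{cases}
\]
At $t=\delta$ both formulas give $G$, and at $t=1-\delta$ both give $\sigma G$. Hence $\tilde\rho$ is Lipschitz. Each pair $(\frac1{2\lambda}S_iu,S_i\rho)$ solves \eqref{eq:TE} and is supported in its own square $c_i+\frac12Q$. Thus $(\Phi(u),\tilde\rho)$ solves \eqref{eq:TE} on the middle interval. It does so on the other two by time rescaling, time reversal and linearity. Since $\Phi(u)$ is bounded and divergence-free, $(\Phi(u),\tilde\rho)$ is again a move from $g$ to $\sigma g$.

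The Dirichlet integral in the plane is invariant under dilations. During the middle interval, each $S_i\rho$ evolves for a time $\lambda$ and equals $\pm g(2(\cdot-c_i))$ for the remaining time $3\lambda$. Therefore
\begin{equation}\label{eq:recursion}
E(\tilde\rho)=4\lambda E(\rho)+12\lambda\|\nabla g\|_{L^2}^2+2\delta E(\eta)\le4\lambda E(\rho)+C_0,
\end{equation}
where $C_0=3\|\nabla g\|_{L^2}^2+E(\eta)$.

\smallskip
\emph{Step 3. Iteration.} Let $(u_0^+,\rho_0^+)=(0,g)$, and let $(u_0^-,\rho_0^-)$ be a move from $g$ to $-g$, given by Lemma~\ref{lem:block}. Applying Step~2 $n$ times produces moves $(u_n^\pm,\rho_n^\pm)$ from $g$ to $\pm g$ with $u_n^\pm=\Phi^n(u_0^\pm)$. Both sequences of fields converge to $u_\infty$ by Step~1. The numbers $E(\rho_n^\pm)$ are bounded by \eqref{eq:recursion}, because $4\lambda<1$.
\end{proof}

\section{Proof of Theorems \ref{thm:space} and \ref{thm:time}}\label{sec:proof}

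\subsection{Stability between advection and advection--diffusion}

\begin{lem}\label{lem:stability}
Let $b$ be bounded and divergence-free on $(0,T)\times\T^2$. Let $\theta$ be the solution of \eqref{eq:ADE}, and let $\rho$ be a Lipschitz solution of \eqref{eq:TE} with $u=b$. Then, for all $t\in[0,T]$,
\[
\Big|\int_{\T^2}\theta(t,\cdot)\rho(t,\cdot)-\int_{\T^2}\tin\,\rho(0,\cdot)\Big|\le\|\tin\|_{L^2}\,\|\nabla\rho\|_{L^2((0,t)\times\T^2)} .
\]
\end{lem}

\begin{proof}
Both functions lie in $L^2_tH^1_x\cap H^1_tH^{-1}_x$. So $\int\theta\rho$ is absolutely continuous in time and, since $\dv b=0$,
\[
\frac{d}{dt}\int_{\T^2}\theta\rho=-\int_{\T^2}b\cdot\nabla(\theta\rho)-\int_{\T^2}\nabla\theta\cdot\nabla\rho=-\int_{\T^2}\nabla\theta\cdot\nabla\rho .
\]
Integrate in time, and use the Cauchy--Schwarz inequality and \eqref{eq:apriori}.
\end{proof}

\subsection{Passing to the limit}

The next lemma is the usual compactness argument, which is also used in \cite{MS24}.

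\begin{lem}\label{lem:limit}
Let $b_n$ be bounded divergence-free fields with $b_n\to b$ in $L^1((0,T)\times\T^2)$. Let $\theta_n$ solve \eqref{eq:ADE} with field $b_n$ and datum $\tin$. Then a subsequence of $(\theta_n)_n$ converges in $L^2_{t,x}$ to a parabolic solution with field $b$ and datum $\tin$.
\end{lem}

\begin{proof}
By \eqref{eq:apriori}, $\theta_n$ is bounded in $L^\infty_{t,x}\cap L^2_tH^1_x$. Since $L^1(\T^2)\subset H^{-2}(\T^2)$, the derivative $\partial_t\theta_n=\dv(\nabla\theta_n-b_n\theta_n)$ is bounded in $L^1_tH^{-3}_x$. By the Aubin--Lions--Simon lemma, a subsequence converges to some $\theta\in L^\infty_{t,x}\cap L^2_tH^1_x$ strongly in $L^2_{t,x}$, almost everywhere, and weakly in $L^2_tH^1_x$. The uniform bound and dominated convergence give $b_n\theta_n\to b\theta$ and $b_n\theta_n^2\to b\theta^2$ in $L^1_{t,x}$. Thus \eqref{eq:weak} and the right-hand side of \eqref{eq:LEI} pass to the limit. The left-hand side of \eqref{eq:LEI} is weakly lower semicontinuous, because $\varphi\ge0$.
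\end{proof}

\subsection{Distinct solutions to the advection--diffusion equation}

\begin{proof}[Proof of Theorems \ref{thm:space} and \ref{thm:time}]
Let $\gamma=\int\tin g>0$, and take $u_\infty$, $M$ and $(u_n^\pm,\rho_n^\pm)$ from Proposition~\ref{prop:main}. Choose $\tau\in(0,T/2)$ so small that
\[
\|\tin\|_{L^2}\sqrt{\tau\,\big(M+\|\nabla g\|_{L^2}^2\big)}\le\frac\gamma2 .
\]
On $(0,T)\times\T^2$ define
\[
b(t,x)=\frac1\tau\,u_\infty\Big(\frac t\tau,x\Big),\qquad b_n^\pm(t,x)=\frac1\tau\,u_n^\pm\Big(\frac t\tau,x\Big).
\]
The fields $b_n^\pm$ are bounded and divergence-free, and both sequences converge to $b$ in $L^1_{t,x}$. Hence $b$ is divergence-free. It lies in the required space because $u_\infty\in X$.

Let $\theta_n^\pm$ solve \eqref{eq:ADE} with field $b_n^\pm$ and datum $\tin$. The Lipschitz function $\rho_n^\pm(t/\tau,x)$ is transported by $b_n^\pm$. It equals $g$ at $t=0$ and $\pm g$ for $t\ge\tau$, and the integral of its squared gradient over $(0,2\tau)\times\T^2$ is at most $\tau(M+\|\nabla g\|_{L^2}^2)$. Lemma~\ref{lem:stability} therefore yields
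\[
\int_{\T^2}\theta_n^+(t,\cdot)\,g\ge\frac\gamma2,\qquad\int_{\T^2}\theta_n^-(t,\cdot)\,g\le-\frac\gamma2\qquad\text{for all }n\text{ and all }t\in[\tau,2\tau].
\]
By Lemma~\ref{lem:limit}, subsequences of $(\theta_n^+)_n$ and $(\theta_n^-)_n$ converge in $L^2_{t,x}$ to parabolic solutions $\theta^+$ and $\theta^-$ with the same field $b$ and the same datum $\tin$. They satisfy
\[
\int_\tau^{2\tau}\!\!\int_{\T^2}(\theta^+-\theta^-)\,g\ge\tau\gamma>0,
\]
so $\theta^+\ne\theta^-$.
\end{proof}

\begin{remark}
In each theorem, one field can serve for all $p<2$ at once. Note that $g$, $(v,\eta)$ and $(u_0^\pm,\rho_0^\pm)$ do not depend on $p$. Let $\Phi_j$ be the map \eqref{eq:Phi} with $4\lambda=j^2/(j+1)^2$, for which $1/\delta\le2(j+1)$, and put $u_n^\pm=\Phi_1\circ\dots\circ\Phi_n(u_0^\pm)$. This composition has Lipschitz constant at most $(n+1)^2\,2^{n(1-2/p)}$ on $X$. Hence
\[
\|u_{n+1}^\pm-u_n^\pm\|_X+\|u_n^+-u_n^-\|_X\le C(n+1)^3\,2^{n(1-2/p)},
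\]
which is summable for every $p\in[1,2)$. Moreover, \eqref{eq:recursion} gives $E(\rho_n^\pm)\le E(\rho_0^\pm)+C_0\sum_{j\ge1}j^{-2}$. So Proposition~\ref{prop:main} holds with sequences that do not depend on $p$, and the rest of the proof is unchanged.
\end{remark}

\end{document}
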